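\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\epsilon}

\title{A short proof of the oracle inequalities for sparse network models,\\ and the minimax rate for step graphons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Klopp, Tsybakov and Verzelen proved oracle inequalities for the ordinary and the restricted block constant least squares estimators of the probability matrix of a sparse network. We prove both inequalities, under the same assumptions and with the same remainder terms, in about one page. The proof compares two integrals over a cube and needs no nets, chaining or peeling. We also give short proofs of the accompanying minimax results for stochastic block models and for step function graphons. A second use of the integral comparison removes the factor $\log k$ that separated their upper and lower bounds for graphons with $k$ steps.
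\end{abstract}

\section{Introduction}

Let $A$ be the adjacency matrix of a random undirected graph on $n$ nodes, without loops. In the \emph{network sequence model} of Klopp, Tsybakov and Verzelen \cite{KTV}, the entries $A_{ij}$, $i<j$, are independent Bernoulli variables. One wants to estimate the probability matrix $\Theta_0=\E A$, which is symmetric with zero diagonal. The network is sparse when the entries of $\Theta_0$ are small. The noise then has small variance but still has range one, and the difficulty is to obtain risk bounds that scale with the variance.

\subsection{Graphons and sparse graphon models}

A graphon is a symmetric measurable function $W:[0,1]^2\to[0,1]$; see \cite{Lov}. Given a graphon $W_0$ and $\rho\in(0,1]$, the \emph{sparse graphon model} draws independent unobserved uniform points $\xi_1,\dots,\xi_n$ in $[0,1]$. It then samples $A$ from the network sequence model with
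\[
(\Theta_0)_{ij}=\rho W_0(\xi_i,\xi_j),\qquad i\ne j .
\]
The target is now $f_0=\rho W_0$. Rearranging $[0,1]$ does not change the law of $A$, so the loss is the square of the pseudometric $\delta$ given by
\[
\delta^2(f,g)=\inf_{\tau}\iint\big(f(\tau x,\tau y)-g(x,y)\big)^2\,dx\,dy .
\]
Here $\tau$ runs over the measure-preserving bijections of $[0,1]$, and null sets are ignored.

\subsection{Our results}

The main theorem of \cite{KTV} is a pair of oracle inequalities, Propositions 2.1 and 2.3 there. They are restated below as Propositions \ref{p:ols} and \ref{p:rls}. The original proof splits the stochastic error into a clustering part and a noise part. It handles the latter by nets that are controlled in the Frobenius norm and in the supremum norm at once. Each estimator needs its own net, and one of the nets runs over dyadic scales.

We do not split the error. For a fixed partition of the nodes, the quantity to be bounded is a concave quadratic function of the block values. The exponential of its maximum is controlled by an integral over a cube, so Fubini's theorem reduces the problem to a Bernoulli moment generating function at a single point. The cost is a factor $2$ per block (Lemma \ref{l:key}). This proves the inequality for the restricted estimator. The ordinary estimator is itself a restricted estimator outside an event of probability $n^{-2}$.

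The dense case was settled by Gao, Lu and Zhou \cite{GLZ}, and the survey \cite{GM} has a short account of it based on the same split and on an empirical process bound. Gao, Lu, Ma and Zhou \cite{GLMZ} found the sparse rate of the restricted estimator independently of \cite{KTV}. Donier-Meroz et al.\ \cite{DM} proved a bipartite oracle inequality, with leading constant one for the root risk, when the classes are large enough. Our argument draws on three general ideas. Replacing a maximum by an integral is the method of mixtures \cite{PKL}. Comparing two Laplace integrals to avoid a logarithm is the localization of Catoni and Audibert \cite{Cat,AC}. Keeping a negative quadratic term inside the supremum is the offset device of \cite{LRS}.

We then reprove the two minimax results of \cite{KTV}, for block models and for step function graphons (Propositions \ref{p:sbm} and \ref{p:lower}). For graphons, the original lower bound misses the upper bound by a factor $\log k$ in one regime. McMillan and Smith \cite{MS} recovered a factor $\log\min(k,\rho n+2)$. We obtain the full factor $\log k$ for every $\rho$, which to our knowledge is new. This improvement is confined to Section \ref{s:log}, and none of the statements taken from \cite{KTV} depends on it. We do not revisit the applications to smooth graphons, which use the oracle inequalities only through their statements.

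\subsection{Notation}

\begin{itemize}
\item We write $[m]=\{1,\dots,m\}$. As in \cite{KTV}, $2\le k\le n$. We set
\[
\Delta=\frac{\log k}{n}+\frac{k^2}{n^2}.
\]
\item The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the Euclidean inner product and norm. A symmetric $n\times n$ matrix $T$ with zero diagonal is identified with the vector $(T_{ij})_{i<j}$, so its Frobenius norm satisfies $\|T\|_F^2=2\|T\|^2$. The largest absolute entry is $\|T\|_\infty$.
\item The letters $c,C$ denote positive absolute constants, and $\asymp$ is equality up to such constants.
\end{itemize}

\section{Probability matrix estimation}

\subsection{Least squares estimators}

A map $z:[n]\to[k]$ divides the nodes into classes. It also divides the pairs $\{i,j\}$ into at most $k(k+1)/2$ nonempty \emph{blocks}, according to the value of $\{z(i),z(j)\}$. Let $\cT_z$ be the linear space of symmetric matrices with zero diagonal that are constant on each block. Orthogonal projection onto $\cT_z$ is averaging over blocks.

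For $1\le n_0\le n/k$, let $\cT_{n_0}[k]$ be the union of the spaces $\cT_z$ over all $z$ whose $k$ classes have at least $n_0$ nodes each. Since classes can be split, $\cT_1[k]$ contains every $\cT_z$. The ordinary estimator, and the restricted estimator with radius $r>0$, are
\[
\widehat\Theta\in\mathop{\rm argmin}_{T\in\cT_{n_0}[k]}\|A-T\|_F,
\qquad
\widehat\Theta^r\in\mathop{\rm argmin}_{T\in\cT_1[k],\ \|T\|_\infty\le r}\|A-T\|_F .
\]
The entries of $\widehat\Theta$ are block averages of $A$. Those of $\widehat\Theta^r$ are block averages truncated at $r$, so they lie in $[0,r]$.

\subsection{Oracle inequalities}

Let $\Theta_{*,n_0}$ be an element of $\cT_{n_0}[k]$ closest to $\Theta_0$.

\begin{proposition}\label{p:ols}
In the network sequence model, for $n_0\ge2$,
\[
\E\Big[\frac1{n^2}\|\widehat\Theta-\Theta_0\|_F^2\Big]
\le\frac2{n^2}\|\Theta_0-\Theta_{*,n_0}\|_F^2+64\|\Theta_0\|_\infty\,\Delta+C\,\frac{\log(n/n_0)}{n_0}\,\Delta .
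\]
\end{proposition}

\begin{proposition}\label{p:rls}
In the network sequence model, if $\|\Theta_0\|_\infty\le r$, then
\[
\E\Big[\frac1{n^2}\|\widehat\Theta^r-\Theta_0\|_F^2\Big]
\le\frac2{n^2}\|\Theta_0-\Theta_{*,1}\|_F^2+32\,r\Delta .
\]
\end{proposition}

\subsection{Stochastic block models}

Let $\cT[k,\rho]$ be the set of matrices in $\cT_1[k]$ with entries in $[0,\rho]$. The lower bound in the next statement is Proposition 2.4 of \cite{KTV}; see also \cite{GLMZ}.

\begin{proposition}\label{p:sbm}
For all $\rho\in(0,1]$,
\[
\inf_{\widehat T}\sup_{\Theta_0\in\cT[k,\rho]}\E\Big[\frac1{n^2}\|\widehat T-\Theta_0\|_F^2\Big]\asymp(\rho\Delta)\wedge\rho^2 .
\]
\end{proposition}

\section{Graphon estimation problem}

\subsection{From probability matrix estimation to graphon estimation}

An $n\times n$ matrix $T$ defines the function $f_T(x,y)=T_{\lceil nx\rceil,\lceil ny\rceil}$ on $(0,1]^2$. By the triangle inequality,
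\begin{equation}\label{e:tri}
\delta^2(f_T,f_0)\le\frac2{n^2}\|T-\Theta_0\|_F^2+2\delta^2(f_{\Theta_0},f_0).
\end{equation}
The second term is called the agnostic error in \cite{KTV}.

\subsection{Step function graphons}

Let $\cW[k]$ be the set of graphons $W(x,y)=Q_{\phi(x)\phi(y)}$, where $Q$ is a symmetric $k\times k$ matrix and $\phi:[0,1]\to[k]$ is measurable. The \emph{weight} $p_a$ of class $a$ is the measure of $\phi^{-1}(a)$.

\begin{proposition}\label{p:upper}
In the sparse graphon model with $W_0\in\cW[k]$ and $r\ge\rho$,
\[
\E\,\delta^2(f_{\widehat\Theta^r},f_0)\le64\,r\Delta+4\rho^2\sqrt{k/n}.
\]
\end{proposition}

\begin{proposition}\label{p:lower}
For all $\rho\in(0,1]$,
\[
\cR:=\inf_{\widehat f}\sup_{W_0\in\cW[k]}\E\,\delta^2(\widehat f,\rho W_0)
\asymp\Big[\rho\Big(\frac{k^2}{n^2}+\frac{\log k}{n}\Big)+\rho^2\sqrt{\frac kn}\,\Big]\wedge\rho^2 .
\]
\end{proposition}

Proposition \ref{p:upper} is Corollary 3.3(ii) of \cite{KTV}. Proposition 3.4 of \cite{KTV} is the lower bound of Proposition \ref{p:lower} with $1/n$ in place of $(\log k)/n$.

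\section{Proofs}

The oracle inequalities rest on the following lemma.

\begin{lemma}\label{l:key}
Let $K=[-r,r]^D$ with $r>0$. Let $F=\ell-q$, where $\ell$ is a random affine function on $\R^D$ and $q$ is a deterministic nonnegative quadratic form. If $\E e^{F(t)}\le e^{-q(t)/4}$ for all $t\in2K$, then
\[
\E\exp\Big(\max_{t\in K}F(t)\Big)\le2^D .
\]
\end{lemma}

\begin{proof}
We have $F(t+s)+F(t-s)=2F(t)-2q(s)$. For $t\in K$, the inclusion $t\pm K\subset2K$ and the convexity of the exponential give
\[
\int_{2K}e^{F}\ \ge\ \int_K\frac{e^{F(t+s)}+e^{F(t-s)}}2\,ds\ \ge\ e^{F(t)}\int_Ke^{-q}.
\]
Maximize over $t\in K$ and take expectations. The left side has mean at most $\int_{2K}e^{-q/4}=2^D\int_Ke^{-q}$.
\end{proof}

\subsection{Proof of Propositions \ref{p:ols} and \ref{p:rls}}

Fix $n_0\ge1$ and $r>0$ with $r\ge\|\Theta_0\|_\infty$. Let $\cS$ be the set of matrices in $\cT_{n_0}[k]$ with entries in $[0,r]$. We show that any minimizer $\widetilde\Theta$ of $\|A-T\|$ over $\cS$ satisfies
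\begin{equation}\label{e:main}
\E\|\widetilde\Theta-\Theta_0\|^2\le2\|\Theta_{*,n_0}-\Theta_0\|^2+16\,r\,(n\log k+k^2).
\end{equation}
For $n_0=1$ this is Proposition \ref{p:rls}.

\medskip\noindent\emph{Proof of \eqref{e:main}.}
Put $E=A-\Theta_0$ and
\[
G(T)=4\langle T-\Theta_0,E\rangle-\|T-\Theta_0\|^2 .
\]
The oracle $\Theta_{*,n_0}$ is a block average of $\Theta_0$, so it belongs to $\cS$. Expanding $\|A-\widetilde\Theta\|^2\le\|A-\Theta_{*,n_0}\|^2$ and taking expectations, we get
\begin{equation}\label{e:basic}
\E\|\widetilde\Theta-\Theta_0\|^2\le2\|\Theta_{*,n_0}-\Theta_0\|^2+\E\max_{\cS}G .
\end{equation}
For $|u|\le1$ we have $\E e^{uE_{ij}}\le\exp\{(\Theta_0)_{ij}(e^u-1-u)\}\le\exp(3ru^2/4)$. Set $\lambda=1/(16r)$ and take $u=4\lambda(T-\Theta_0)_{ij}$. By independence,
\begin{equation}\label{e:mgf}
\E e^{\lambda G(T)}\le e^{-\lambda\|T-\Theta_0\|^2/4}\qquad\text{whenever }\|T-\Theta_0\|_\infty\le3r .
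\end{equation}

Fix $z$, with $D$ blocks. Let $T_z$ be the projection of $\Theta_0$ onto $\cT_z$; its entries lie in $[0,r]$. For $t\in\R^D$, let $V_t\in\cT_z$ have block values $t$, and define
\[
F(t)=\lambda G(T_z+V_t),\qquad q(t)=\lambda\|V_t\|^2 .
\]
By Pythagoras' theorem, $\|T_z+V_t-\Theta_0\|^2=\|V_t\|^2+\|T_z-\Theta_0\|^2$. Hence $F+q$ is affine, and \eqref{e:mgf} gives $\E e^{F(t)}\le e^{-q(t)/4}$ on $[-2r,2r]^D$. Every element of $\cS\cap\cT_z$ equals $T_z+V_t$ for some $t\in[-r,r]^D$. Lemma \ref{l:key} therefore gives $\E\max_{\cS\cap\cT_z}e^{\lambda G}\le2^D\le e^{k^2}$.

Summing over the at most $k^n$ maps $z$ and using Jensen's inequality, we obtain
\[
\E\max_\cS G\le\lambda^{-1}\log\big(k^ne^{k^2}\big)=16\,r\,(n\log k+k^2).
\]
With \eqref{e:basic}, this proves \eqref{e:main}.

\medskip\noindent\emph{The ordinary estimator.}
As in \cite{KTV}, a union bound shows that no large block is dense. Let $2\le n_0\le n/k$ and $J=\binom n{n_0}$, so that $n\le J\le(en/n_0)^{n_0}$. Choose
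\[
r=2\|\Theta_0\|_\infty+\frac{16\log J}{n_0^2}\ \le\ 2\|\Theta_0\|_\infty+\frac{40\log(n/n_0)}{n_0},
\]
where we used $n/n_0\ge2$. Let $I,I'$ be sets of $n_0$ nodes, either equal or disjoint, and let $R$ be the set of pairs joining them. Then $|R|\ge n_0^2/4$. Since $\E e^{A_{ij}}\le e^{2\|\Theta_0\|_\infty}$,
\[
\P\Big(\sum_{\{i,j\}\in R}A_{ij}>r|R|\Big)\le e^{-(r-2\|\Theta_0\|_\infty)|R|}\le J^{-4}.
\]
There are at most $J^2$ such sets $R$. The mean of $A$ over a block is the average of its means over the sets $R$ contained in that block. So $\widehat\Theta\in\cS$ outside an event of probability at most $J^{-2}\le n^{-2}$.

When $\widehat\Theta\in\cS$, we may take $\widetilde\Theta=\widehat\Theta$ in \eqref{e:main}. Otherwise we use $n^{-2}\|\widehat\Theta-\Theta_0\|_F^2\le1$. Thus
\[
\E\Big[\frac1{n^2}\|\widehat\Theta-\Theta_0\|_F^2\Big]\le\frac2{n^2}\|\Theta_0-\Theta_{*,n_0}\|_F^2+32\,r\Delta+\frac1{n^2}.
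\]
Since $n^{-2}\le2\Delta\log(n/n_0)/n_0$, Proposition \ref{p:ols} follows. \qed

\subsection{Proof of Proposition \ref{p:sbm}}

The upper bound is attained by $\widehat\Theta^\rho$ or by the zero matrix. All our lower bounds use the following chi-square form of Fano's method (compare \cite[Chapter 2]{Tsy}).

\begin{lemma}\label{l:fano}
Let $(\vartheta_v)$ be a finite family of parameters in a space with pseudometric $d$. Suppose that the law of the data under $\vartheta_v$ has density $L_v$ with respect to a probability $\P_0$, and that $\E_0L_v^2\le\kappa$. Suppose also that, for each $u$, at most a fraction $\beta$ of the indices $v$ satisfy $d^2(\vartheta_u,\vartheta_v)<\eta$. Then every estimator satisfies
\[
\max_v\E_v\,d^2(\widehat\vartheta,\vartheta_v)\ge\frac\eta4\big(1-\sqrt{\kappa\beta}\big).
\]
\end{lemma}

\begin{proof}
Let $I_v$ be the indicator of $d^2(\widehat\vartheta,\vartheta_v)<\eta/4$. By the triangle inequality, the average of $I_v$ over $v$ never exceeds $\beta$. By Cauchy--Schwarz, the average of $\E_vI_v=\E_0[L_vI_v]$ is at most $\sqrt{\kappa\beta}$. Conclude by Markov's inequality.
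\end{proof}

We will use Hoeffding's inequality for independent uniform signs $v_l$:
\[
\P\Big(\sum_la_lv_l\ge x\Big)\le\exp\Big(-\frac{x^2}{2\sum_la_l^2}\Big),\qquad x>0 .
\]
In particular, a binomial $(M,1/2)$ variable is below $M/4$ with probability at most $e^{-M/8}$.

We also need a standard second moment formula. Let $U$ be a possibly random matrix with $U_{ij}=\pm1$, and let $\eps\in(0,1]$. Given $U$, let the edges be independent with probabilities $\frac\rho2(1+\eps U_{ij})$. Let $\P_0$ be the law with all edge probabilities $\rho/2$. Write $U'$ for an independent copy of $U$, and put $\gamma=\rho\eps^2/(2-\rho)\le\rho\eps^2$. Fubini's theorem and an edge-by-edge computation give
\begin{equation}\label{e:chi}
\E_0L^2=\E\prod_{i<j}(1+\gamma U_{ij}U'_{ij})\le\E\exp\Big(\gamma\sum_{i<j}U_{ij}U'_{ij}\Big)\le e^{\rho\eps^2n^2/2}.
\end{equation}

Suppose now that we have sign matrices $U_v\in\cT_1[k]$, indexed by $v\in\{\pm1\}^M$. Suppose further that there are disjoint sets $R_1,\dots,R_M$, each of at least $n^2/(16M)$ pairs, such that $U_v=v_l$ on $R_l$. Let $\Theta_v$ have off-diagonal entries $\frac\rho2(1+\eps(U_v)_{ij})$, with $\eps^2=1\wedge\frac M{8\rho n^2}$.

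By \eqref{e:chi} we can take $\kappa=e^{M/16}$. If $u$ and $v$ differ in at least $M/4$ places, then $n^{-2}\|\Theta_u-\Theta_v\|_F^2\ge\rho^2\eps^2/32$. Lemma \ref{l:fano} with $\beta=e^{-M/8}$ thus gives the lower bound $c\,(\rho M/n^2\wedge\rho^2)$. The proposition follows from two choices of the family.
\begin{itemize}
\item Fix $k$ classes of at least $\lfloor n/k\rfloor$ nodes each. Let the $R_l$ be the $M=\binom k2$ off-diagonal blocks, and set $U_v=1$ on the diagonal blocks.
\item Following \cite{GLZ}, fix the labels of part of the nodes. Let $m=\lfloor\log_2k\rfloor\le n/2$, give each node a label $x_i\in\{0,1\}^m$, and set $U_{ij}=(-1)^{\langle x_i,x_j\rangle}$. Choose $m$ disjoint groups of $\lfloor n/(2m)\rfloor$ nodes, and label group $a$ by the $a$th basis vector. The labels of the other nodes consist of $M\ge nm/2$ free bits. The $a$th bit of node $i$ determines $U$ on the pairs joining $i$ to group $a$, and there are at least $n/(4m)\ge n^2/(8M)$ of these. \qed
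\end{itemize}

\subsection{Proof of Proposition \ref{p:upper}}

We include the argument of \cite{KTV,BCS} for completeness. Let $\widehat p_a$ be the fraction of the points $\xi_i$ in class $a$. Outside its diagonal squares, which have total area $1/n$, the function $f_{\Theta_0}$ is a step function with matrix $\rho Q$ and weights $\widehat p$.

Subsets of $[0,1]$ of equal measure are isomorphic as measure spaces. So a rearrangement matches the classes of this step function with those of $f_0$ outside a set of measure $\frac12\|\widehat p-p\|_1$. Hence
\[
\delta^2(f_{\Theta_0},f_0)\le\rho^2\big(\|\widehat p-p\|_1+1/n\big),
\qquad
\E\|\widehat p-p\|_1\le\sum_a\sqrt{p_a/n}\le\sqrt{k/n}.
\]
Now use \eqref{e:tri}, and apply Proposition \ref{p:rls} conditionally on the $\xi_i$. Its bias term vanishes because $\Theta_0\in\cT_1[k]$. \qed

\subsection{Proof of Proposition \ref{p:lower}}

The upper bound follows from Proposition \ref{p:upper} with $r=\rho$ and from the zero estimator. For the lower bound it suffices to prove
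\begin{align}
\cR&\ge c\,\rho^2\sqrt{k/n},\label{e:L1}\\
\cR&\ge c\,\big[\rho(k^2/n^2+1/n)\wedge\rho^2\big],\label{e:L2}\\
\cR&\ge c\,\big[\rho(\log k)/n\wedge\rho^2\big].\label{e:L3}
\end{align}
The first two bounds give Proposition 3.4 of \cite{KTV}. Below, ``$k$ large'' means that $k$ exceeds an absolute constant. Smaller $k$ will be covered by graphons in $\cW[2]\subset\cW[k]$.

We begin with a lower bound on $\delta$. Let $W,W'$ be step functions with matrices $Q,Q'$ and weights $p,p'$. For a given $\tau$, the integral defining $\delta^2$ equals $\E(Q_{XY}-Q'_{X'Y'})^2$, where $(X,X')$ and $(Y,Y')$ are independent copies of a coupling of $p$ and $p'$. Given $Y'=b$, replacing $Y$ by the best fixed class $\sigma(b)$ can only decrease the expectation. The same can then be done with $X$. Therefore
\begin{align}
\delta^2(W,W')&\ge\min_\sigma\inf_{(X,X')}\sum_bp'_b\,\E\big(Q_{X\sigma(b)}-Q'_{X'b}\big)^2\label{e:one}\\
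&\ge\min_{\pi,\sigma}\sum_{a,b}p'_ap'_b\big(Q_{\pi(a)\sigma(b)}-Q'_{ab}\big)^2.\label{e:two}
\end{align}
Here the infimum is over couplings of $p$ and $p'$, and $\pi,\sigma$ are arbitrary maps from the classes of $W'$ to those of $W$. Inequality \eqref{e:two} is an elementary substitute for the Birkhoff--von Neumann argument of \cite{KTV,MS}.

\subsubsection{Proof of \eqref{e:L1}}

As in \cite{KTV}, we fix $Q$ and perturb the weights $p$ around reference weights $p^0$. The likelihood ratio of $A$ is a conditional expectation of the likelihood ratio of the $n$ class labels. So Jensen's inequality gives
\begin{equation}\label{e:dp}
\E_0L^2\le\Big(\sum_ap_a^2/p_a^0\Big)^n .
\end{equation}

\emph{Two classes.} Let $W_\pm$ be the indicator of $[0,(1\pm\eps)/2]^2$, with $\eps=1/(2\sqrt n)$, and let $p^0=(1/2,1/2)$. These graphons take values in $\{0,1\}$ and their integrals differ by $\eps$, so $\delta^2(W_+,W_-)\ge\eps$. Lemma \ref{l:fano} with $\kappa=(1+\eps^2)^n\le e^{1/4}$ and $\beta=1/2$ gives $\cR\ge c\rho^2/\sqrt n$. This proves \eqref{e:L1} for bounded $k$.

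\medskip
\emph{Large $k$.} We use a few anchor classes that distinguish all the other classes, an idea borrowed from Babai's work on graph isomorphism \cite{Bab}. There are then so few ways to rearrange the anchors that a union bound covers them all.

Let $M=\lfloor k/4\rfloor$ and $m=\lfloor\sqrt k\rfloor$. The Varshamov--Gilbert lemma \cite[Lemma 2.9]{Tsy} states that, for $m\ge8$, there are at least $2^{m/8}$ words in $\{0,1\}^m$ at Hamming distance $d_H\ge m/8$ from each other and from $0$. For large $k$ we can choose $2M$ of them, denoted $w_{l,\pm}$ for $l\in[M]$. We call these words and $0$ the codewords.

For $v\in\{\pm1\}^M$, the graphon $W_v\in\cW[k]$ has $m$ anchor classes $j\in[m]$ of weight $1/(2m)$, and $2M$ classes $(l,\pm)$ of weight $(1\pm\eps v_l)/(4M)$. Its matrix has $Q_{(l,\pm),j}=Q_{j,(l,\pm)}=w_{l,\pm}(j)$, and all other entries are zero. Thus $w(a)=(Q_{aj})_{j\in[m]}$ is a codeword for every class $a$. Take $\eps^2=M/(16n)$, and let $p^0$ be the unperturbed weights. By \eqref{e:dp} we can take $\kappa=(1+\eps^2/2)^n\le e^{M/32}$.

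Fix $u$, and apply \eqref{e:one} to $W=W_u$ and $W'=W_v$, keeping only the terms where $b$ is an anchor. With $y_\sigma(a)=(Q_{a\sigma(j)})_{j\in[m]}$, this reads
\[
\delta^2(W_u,W_v)\ge\frac1{2m}\min_\sigma\inf_{(X,X')}\E\,d_H\big(y_\sigma(X),w(X')\big).
\]
Now $\sigma$ is defined on the anchors only, so it has at most $k^m$ values. Let $\psi_\sigma(a)$ be a codeword nearest to $y_\sigma(a)$. If $\psi_\sigma(X)\ne w(X')$, the Hamming distance above is at least $m/16$. Moreover, the probability that two random variables differ is at least half the $\ell_1$ distance between their laws. Hence
\[
\delta^2(W_u,W_v)\ge\frac1{64}\min_\sigma\sum_{l=1}^M\Big|\P\big(\psi_\sigma(X)=w_{l,+}\big)-\frac{1+\eps v_l}{4M}\Big| .
\]
The probabilities on the right depend only on $u$ and $\sigma$. For each $l$, at least one of the two values of $v_l$ makes the $l$th term at least $\eps/(4M)$. So, for fixed $\sigma$, the sum is at least $\eps/16$ for all but a fraction $e^{-M/8}$ of the vectors $v$.

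Lemma \ref{l:fano} therefore applies with $\eta=\rho^2\eps/1024$ and $\beta=k^me^{-M/8}$. For large $k$ we have $\beta\le e^{-M/16}$, and \eqref{e:L1} follows. \qed

\subsubsection{Proof of \eqref{e:L2}}

Let $2h\le k$, and take $2h$ classes $(a,s)\in[h]\times\{\pm1\}$ of equal weight. For a symmetric $h\times h$ sign matrix $B$, let $U_B$ be the step function with values
\[
U_B\big((a,s_1),(b,s_2)\big)=s_1s_2B_{ab},\qquad\text{and set}\qquad W_B=\frac{1+\eps U_B}2 .
\]
Formula \eqref{e:chi} applies with $U_{ij}=U_B(\xi_i,\xi_j)$.

\medskip
\emph{Two classes.} Take $h=1$, $B=(1)$ and $\eps^2=1\wedge\frac1{2\rho n}$. Compare $\rho W_B$ with the constant $\rho/2$; their squared distance is $\rho^2\eps^2/4$. In \eqref{e:chi} we have $\sum_{i<j}U_{ij}U'_{ij}\le S^2/2$, where $S$ is a sum of $n$ independent uniform signs. With $g$ an independent standard normal variable,
\[
\E_0L^2\le\E e^{\gamma S^2/2}=\E e^{\sqrt\gamma\,gS}\le\E e^{n\gamma g^2/2}=(1-n\gamma)^{-1/2}\le\sqrt2 .
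\]
Lemma \ref{l:fano} with $\beta=1/2$ gives $\cR\ge c\,(\rho/n\wedge\rho^2)$ for every $k$. This proves \eqref{e:L2} and \eqref{e:L3} for bounded $k$.

\medskip
\emph{Large $k$.} Take $h=\lfloor k/2\rfloor$. Fix $B_0$ and let $B$ be uniformly random. By \eqref{e:two},
\[
\delta^2(U_{B_0},U_B)\ge2-\frac2{h^2}\max_{\pi,\sigma}\sum_{a,b\in[h]}B_{ab}\,g^{\pi,\sigma}_{ab},
\qquad
g^{\pi,\sigma}_{ab}=\frac14\sum_{s_1,s_2}s_1s_2\,U_{B_0}\big(\pi(a,s_1),\sigma(b,s_2)\big).
\]
The coefficients $g^{\pi,\sigma}_{ab}$ lie in $[-1,1]$ and do not depend on $B$. By Hoeffding's inequality for the signs $(B_{ab})_{a\le b}$, each sum exceeds $h^2/2$ with probability at most $e^{-h^2/16}$. There are $(2h)^{4h}$ pairs $(\pi,\sigma)$, so for large $k$,
\begin{equation}\label{e:ball}
\P\big(\delta^2(\rho W_{B_0},\rho W_B)<\rho^2\eps^2/4\big)\le(2h)^{4h}e^{-h^2/16}\le\tfrac12e^{-h^2/32}.
\end{equation}
Choose $\eps^2=1\wedge\frac{h^2}{32\rho n^2}$. By \eqref{e:chi} we can take $\kappa=e^{h^2/64}$. Lemma \ref{l:fano} gives $\cR\ge c\,(\rho k^2/n^2\wedge\rho^2)$, which completes the proof of \eqref{e:L2}. \qed

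\subsubsection{Proof of \eqref{e:L3}}\label{s:log}

We keep the graphons $W_B$, with $k$ large and $h=\lfloor k/2\rfloor$, but now take $\eps^2=1\wedge\frac{\log h}{1024\rho n}$. We improve the last bound in \eqref{e:chi} for typical $B$. Second moment bounds for block models with many classes are studied in \cite{BMNN}, where the aim is contiguity. Here a bound as large as $e^{h^2/64}$ suffices.

For $a\ne b$, the variables $B_{aj}B_{bj}$, $j\in[h]$, are orthonormal. Hence
\[
\E\,{\rm tr}\,B^4=\sum_{a,b}\E\Big(\sum_jB_{aj}B_{bj}\Big)^2\le2h^3 .
\]
By Markov's inequality, at least half of the matrices $B$ have operator norm satisfying $\|B\|_{\rm op}^2\le2h^{3/2}$. Restrict the family to these. By \eqref{e:ball} we can take $\beta=e^{-h^2/32}$. In view of Lemma \ref{l:fano}, it remains to show that $\E_0L^2\le e^{h^2/64}$ for each such $B$.

Let $(a_i,s_i)$ and $(a_i',s_i')$ be the classes of node $i$ in the two independent copies in \eqref{e:chi}. Define the vector $S$ and the matrix $H$, both indexed by $[h]^2$, by
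\[
S_\alpha=\sum_{i:\,(a_i,a_i')=\alpha}s_is_i',\qquad H=B\otimes B .
\]
Then $\|S\|_1\le n$, the entries of $H$ are $\pm1$, and $\|H\|_{\rm op}\le2h^{3/2}$. Also
\begin{equation}\label{e:quad}
2\sum_{i<j}U_{ij}U'_{ij}\le n+\langle S,HS\rangle .
\end{equation}

Put $r=\frac18\log h$ and $q(t)=nh^{-7/4}\|t\|^2$. For $|x|\le2r$ we have $\cosh x\le1+h^{1/4}x^2/2$. So, for $\|t\|_\infty\le2r$,
\[
\E e^{\langle t,S\rangle}=\Big(h^{-2}\sum_\alpha\cosh t_\alpha\Big)^n\le e^{q(t)/2}.
\]
By Lemma \ref{l:key}, the variable $Z=\max_{\|t\|_\infty\le r}\{\langle t,S\rangle-q(t)\}\ge0$ satisfies $\E e^Z\le2^{h^2}$.

We now bound $\langle S,HS\rangle$ by a multiple of $Z$. Write $S=S'+S''$, where $S'$ keeps the coordinates with $|S_\alpha|\le nh^{-3/2}$ and $S''$ keeps the others. Let
\[
t_\alpha=r\,{\rm sign}(S_\alpha)\,\big(1\wedge h^{3/2}|S_\alpha|/n\big).
\]
Since $\|H(S+S')\|_\infty\le\|S+S'\|_1\le2n$,
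\[
\langle S,HS\rangle=\langle S',HS'\rangle+\langle S'',H(S+S')\rangle
\le2h^{3/2}\|S'\|^2+2n\|S''\|_1=\frac{2n}r\langle t,S\rangle .
\]
Moreover $t_\alpha^2\le rh^{3/2}t_\alpha S_\alpha/n$, so $q(t)\le rh^{-1/4}\langle t,S\rangle\le\frac12\langle t,S\rangle$. It follows that $\langle t,S\rangle\le2Z$, and thus $\langle S,HS\rangle\le32nZ/\log h$.

Finally, $\gamma n\le(\log h)/1024$. Combining \eqref{e:chi}, \eqref{e:quad} and Jensen's inequality, we get
\[
\E_0L^2\le e^{\gamma n/2}\,\E e^{Z/64}\le h^{1/2048}\,2^{h^2/64}\le e^{h^2/64}.
\]
Lemma \ref{l:fano} gives $\cR\ge c\rho^2\eps^2$, which is \eqref{e:L3}. \qed

\end{document}
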